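\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gap}{\par\vspace{0.2cm}}

\begin{document}
\begin{center}
{\bf Poisson deformations and rational curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}
\end{center}

Let $(X,\omega)$ be a complex affine symplectic variety of dimension $2n$. Thus $X$ is normal, and $\omega$ is a symplectic form on $X_{reg}$ whose pull-back to a resolution has no poles. We suppose that $X$ is conical: its coordinate ring is graded in nonnegative degrees, with only the constants in degree zero, and $\omega$ has positive weight. Fix a crepant projective resolution\footnote{{\bf Q}-factorial terminalizations are treated in \S 3.} $\pi: Y\to X$, and put $B:=H^2(Y,\C)$ and $b:=\dim B$.

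The space $B$ plays two roles. Its real part contains the closed movable cone $\overline{\Mov(\pi)}$ and the open ample cones $\Amp(\pi_k)$ of all crepant projective resolutions $\pi_k:Y_k\to X$. It is also the base of the universal Poisson deformation $\cY$ of $Y$. The universal Poisson deformation $\cX$ of $X$ has base $B/W$, where $W$ is a finite group acting linearly on $H^2(Y,\Q)$. Write $\cX'$ for the pull-back of $\cX$ by the quotient map $q:B\to B/W$. Then $\pi$ extends to a morphism of families
\begin{equation}
\begin{CD}
\cY @>{\Pi}>> \cX' \\
@V{f}VV @V{g}VV \\
B @= B.
\end{CD}
\end{equation}
Set
$$\cD:=\{t\in B;\ \Pi_t:\cY_t\to\cX'_t \text{ is not an isomorphism}\}.$$
No closure is taken in this definition. We give a short proof of the following theorem of Namikawa [Na 1].
\gap

{\bf Main Theorem}.

(i) {\em $\cD=\bigcup_{i\in I}(H_i)_{\C}$ for a finite set $\{H_i\}_{i\in I}$ of linear hyperplanes in $H^2(Y,\Q)$.}

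(ii) {\em The set $\{\pi_k\}_{k\in K}$ of crepant projective resolutions of $X$ is finite, and}
$$\overline{\Mov(\pi)}=\bigcup_{k\in K}\overline{\Amp(\pi_k)},\qquad
H^2(Y,\R)=\bigcup_{k\in K,\,w\in W}w(\overline{\Amp(\pi_k)}).$$

(iii) {\em The open chambers of the arrangement $\{(H_i)_{\R}\}_{i\in I}$ are exactly the cones $w(\Amp(\pi_k))$ with $w\in W$ and $k\in K$.}
\gap

The main point is that $\cD$ consists of {\em whole} hyperplanes. In [Na 1], hyperplanes inside $\cD$ are produced by applying the $T^1$-lifting method to a new deformation functor attached to a partial resolution. To show that they exhaust $\cD$, one classifies the crepant resolutions of the total space $\cX'$ and runs a terminating sequence of flops on $\cY$. Later accounts, such as [BPW] and [Ma], quote the theorem from there.

We replace both steps by one dimension count (Proposition 3). Take a rational curve $C$ in a fibre $\cY_t$ which cannot be broken in that fibre. By Mori's estimate and bend-and-break, the pairs of points joined by deformations of $C$ sweep out a subvariety of $\cY\times_{\cX'}\cY$ of dimension at least $2n+b-1$. It lies over the hyperplane $C^{\perp}$, and its central fibre has dimension at most $2n$ because $\pi$ is semismall. So it maps onto $C^{\perp}$.

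This gives (i), shows that the ample cones are chambers, and proves that $K$ is finite, all without flops. To see that every chamber occurs we then cross a single wall. We need no new deformation functor, no birational modification of $\cY$ and no termination argument. Nor do we use that $Y$ is a relative Mori dream space.
\gap

{\bf Example}. For the $A_2$-surface singularity, $\cX'$ is given by
$$xy=(z-s_1)(z-s_2)(z-s_3),\qquad s_1+s_2+s_3=0.$$
With a suitable numbering, the two exceptional curves $E_1,E_2\subset Y$ deform over the lines $s_1=s_2$ and $s_2=s_3$, which bound $\Amp(\pi)$. The third line $s_1=s_3$ of $\cD$ comes from a curve of class $[E_1]+[E_2]$. This curve is irreducible over the nonzero points of the line and breaks over $0$. For this reason we consider unbreakable curves in every fibre, and not only in $Y$.
\gap

The closest precedent for the method is the work of Amerik and Verbitsky [A-V] on compact hyperk\"ahler manifolds. They deform minimal rational curves along Hodge loci and show that the K\"ahler cone is a chamber of a hyperplane arrangement. The idea of using deformations of a symplectic manifold to estimate the deformations of its rational curves appears in [Ra] and [W-W]. The count of pairs of points is the one behind the Ionescu--Wi\'sniewski inequality (cf.\ [Ko, IV.2.6]), and two-pointed curves are mapped to $Y\times_XY$ in [BMO] to compute quantum products. Lemma 1 and the counting of hyperplanes in Corollary 4 are adapted from [Na 1], and the argument for Lemma 8 is that of [BPW, Proposition 2.17]. We include their proofs.
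\vspace{0.2cm}

\begin{center}
{\bf \S 2. Proof of Main theorem}
\end{center}

We use the following basic properties of diagram (1). For (A) see [Na 3, Section 5]. For (B) see [G-K, Section 5], step 2 in the proof of [Na 4, Theorem 1.1], and [BPW, Section 2].
\gap

(A) The map $f$ is smooth and carries a relative symplectic form $\{\omega_t\}$. The variety $\cX'$ is affine, and $g$ is flat with normal fibres. The map $\Pi$ is projective, each $\Pi_t$ is birational, and $\Pi_0=\pi$. The diagram is equivariant for a $\C^*$-action which contracts $\cX'$ to the vertex $o\in X$ and acts on $B$ by scalars of positive weight.

(B) The map $f$ is a trivial $C^{\infty}$-bundle. Under the resulting identification $H^2(\cY_t,\C)=B$ we have $[\omega_t]=t$. Moreover $\mathrm{Pic}(Y)\otimes\Q=H^2(Y,\Q)$.
\gap

In particular $\cY$ is a smooth quasi-projective variety of dimension $2n+b$ with trivial canonical bundle.

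By a {\em curve} we mean a complete irreducible reduced curve. Since $\cX'$ is affine, every curve $C\subset\cY$ lies in a fibre of $\Pi$. By (B) it has a class in $H_2(Y,\Q)$, and we write $C^{\perp}\subset B$ for the annihilator of this class. The union $\cE\subset\cY$ of all curves is closed, by the semicontinuity of fibre dimension. By Zariski's main theorem, $\Pi(\cE)$ is the locus over which $\Pi$ is not an isomorphism, and
$$\cD=f(\cE).$$
Hence $\cD$ is constructible.
\gap

{\bf Lemma 1}. {\em Let $C\subset\cY_t$ be a curve. Then $(t,C)=0$, and $(\alpha,C)>0$ for every $\alpha\in\Amp(\pi)$. Consequently $C^{\perp}$ is a rational hyperplane through $t$, and $\Amp(\pi)\cap\cD=\emptyset$.}
\gap

{\em Proof}. A holomorphic 2-form vanishes on a curve, so $(t,C)=\int_C\omega_t=0$. As $\lambda\in\C^*$ tends to $0$, the point $\lambda\cdot\Pi(C)$ tends to $o$. Since $\Pi$ is projective, the curves $\lambda\cdot C$ have a limit. It is a nonzero effective 1-cycle on $Y$ homologous to $C$, so $(\alpha,C)>0$. Q.E.D.
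\gap

{\bf Lemma 2}. {\em Let $G$ be an irreducible $\C^*$-variety with a proper equivariant morphism to $\cX'$. Suppose that the induced map $h:G\to B$ sends $G$ into a linear hyperplane $H$, and that}
$$\dim G\ge 2n+b-1,\qquad \dim h^{-1}(0)\le 2n.$$
{\em Then $h(G)=H$.}
\gap

{\em Proof}. The image of $G$ in $\cX'$ is closed and $\C^*$-stable, so it contains $o$. Thus $h^{-1}(0)\neq\emptyset$. Let $\ell\subset H$ be a line through $0$. The nonempty set $h^{-1}(\ell)$ is cut out in $G$ by $b-2$ equations, so its dimension is at least $2n+1$. It is therefore larger than $h^{-1}(0)$. So $h(G)$ contains a nonzero point of $\ell$, and by the $\C^*$-action it contains $\ell$. Q.E.D.
\gap

The dimension count rests on the next two results.
\gap

{\bf Theorem} (Mori; see [Ko, II.1.2 and II.5], [K-M, Lemma 1.9]).

(a) {\em If $V$ is a smooth quasi-projective variety, then at any point $u$ the scheme $\Hom(\PP^1,V)$ has dimension at least $\dim V-\deg u^*K_V$.}

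(b) {\em Let $u:\PP^1\to C$ be the normalization of a rational curve in a projective scheme $F$, with $u(0)\ne u(\infty)$. Suppose that the space of maps $\PP^1\to F$ which agree with $u$ at $0$ and $\infty$ has dimension at least $2$ at $u$. Then $C$ is algebraically equivalent in $F$ to a sum of two or more rational curves, not necessarily distinct.}
\gap

{\bf Theorem} ([Ka, Lemma 2.11]). {\em The map $\pi$ is semismall, that is, $\dim (Y\times_XY)\le 2n$.}
\gap

Call a rational curve $C\subset\cY_t$ {\em minimal} if its class is not a sum of two or more classes of rational curves in the same fibre $\cY_t$. By Lemma 1, an integral ample class has positive integer degree on every curve. By induction on this degree, the class of any rational curve in $\cY_t$ is a sum of classes of minimal rational curves in $\cY_t$.
\gap

{\bf Proposition 3}. {\em If $C\subset\cY_t$ is a minimal rational curve, then $C^{\perp}\subset\cD$.}
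\gap

{\em Proof}. Let $u:\PP^1\to C$ be the normalization, with coordinates such that $u(0)\neq u(\infty)$. Since $K_{\cY}$ is trivial, (a) gives an irreducible component $M$ of $\Hom(\PP^1,\cY)$ through $u$ with $\dim M\ge 2n+b$. Every $v\in M$ has the homology class of $C$, so its image is a curve, and this curve lies in a fibre of $\Pi$. We obtain a morphism
$$e:M\to\cE\times_{\cX'}\cE,\qquad v\mapsto (v(0),v(\infty)).$$
Let $G$ be the closure of $e(M)$. It is irreducible and proper over $\cX'$. The connected group $\C^*$ preserves $M$, hence also $G$. By Lemma 1, applied to the curves $v(\PP^1)$, the map $h:G\to B$ sends $G$ into $C^{\perp}$.

If $e(v)=e(u)$, then $v$ maps into the fibre of $\Pi$ containing $C$, which is a projective subscheme of $\cY_t$. By (b) and the minimality of $C$, the fibre of $e$ through $u$ has dimension at most $1$ at $u$. Therefore
$$\dim G\ge\dim M-1\ge 2n+b-1.$$
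On the other hand $h^{-1}(0)\subset Y\times_XY$ has dimension at most $2n$. Lemma 2 now gives $C^{\perp}=h(G)\subset f(\cE)=\cD$. Q.E.D.
\gap

Rational curves are supplied by the cone theorem, in the following form.
\gap

{\bf Theorem} ([K-M, Theorem 3.25], [Kaw]). {\em Let $V\to S$ be a projective birational morphism to an affine variety, where $V$ has canonical singularities and $K_V$ is trivial. Then the cone $\overline{NE}(V/S)$ is generated by finitely many rational curves, and each of its extremal rays can be contracted.}
\gap

This is the usual statement for the klt pair $(V,\epsilon E)$, where $E$ is an effective divisor with $-E$ relatively ample and $\epsilon>0$ is small.
\gap

{\bf Corollary 4}. {\em $\cD$ is a finite union of rational hyperplanes $(H_i)_{\C}$.}
\gap

{\em Proof}. If $t\in\cD$, then $\cY_t$ contains a curve. By the cone theorem for $\Pi_t$ it contains a rational curve, and hence a minimal one $C$. Lemma 1 and Proposition 3 give $t\in C^{\perp}\subset\cD$. Thus $\cD$ is a union of rational hyperplanes. These are countable in number, so $\cD$ contains no nonempty open set. Being constructible, $\cD$ lies in a hypersurface, and a hypersurface contains only finitely many hyperplanes. Q.E.D.
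\gap

From now on a {\em chamber} is a connected component of $H^2(Y,\R)\setminus\cD$.
\gap

{\bf Corollary 5}. {\em $\Amp(\pi)$ is a chamber.}
\gap

{\em Proof}. By Lemma 1, $\Amp(\pi)$ lies in a chamber $\Delta$. Let $C\subset Y$ be a minimal rational curve. The function $(\,\cdot\,,C)$ has no zero on $\Delta$ by Proposition 3, so it is positive on $\Delta$. By the cone theorem, finitely many such curves generate $\overline{NE}(Y/X)$. Kleiman's criterion now gives $\Delta\subset\Amp(\pi)$. Q.E.D.
\gap

To bring in the other resolutions and the group $W$, we recall how $q$ is described in [Na 3] and [Na 4]. Let $U\subset X$ be the open set of points at which $X$ is smooth, or is locally the product of an ADE surface singularity and a smooth germ. Its complement has codimension at least $4$ ([Ka, Theorem 2.3]). By semismallness, the complement of $\tilde U:=\pi^{-1}(U)$ in $Y$ has codimension at least $2$. Every $\pi_k$ restricts to the same minimal resolution $\tilde U\to U$. This gives the usual identification $H^2(Y_k,\R)=H^2(\tilde U,\R)=H^2(Y,\R)$.
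\gap

(C) Restriction identifies the Poisson deformation functors of $Y$ and $X$ with those of $\tilde U$ and $U$ ([Na 3, Lemma 5.3]). So $q$ depends only on $\tilde U\to U$, and all the $\pi_k$ give the same family $\cX'\to B$.

(D) Choose a point $x_j$ in each connected component of $\mathrm{Sing}(U)$. The fibre $F_j:=\pi^{-1}(x_j)$ is an ADE configuration of rational curves. The Weyl group of this type acts on $H^2(F_j,\R)$, and the monodromy along the component acts by diagram automorphisms. Let $W_j$ be the centralizer of the monodromy in the Weyl group. Then $W=\prod_jW_j$, and the restriction map $H^2(Y,\R)\to\bigoplus_jH^2(F_j,\R)$ is $W$-equivariant ([Na 4, Theorem 1.1] and its proof; cf.\ [BPW, Section 2.2]).
\gap

{\bf Corollary 6}. {\em Every cone $w(\Amp(\pi_k))$ is a chamber, and $K$ is finite.}
\gap

{\em Proof}. The map $\Pi_t$ is a crepant resolution, so it is an isomorphism exactly when $\cX'_t=\cX_{q(t)}$ is smooth. Hence $\cD$ is $W$-stable, and by (C) it is the same for all $\pi_k$. Corollary 5, applied to $\pi_k$, gives the first assertion. There are finitely many chambers, and $\Amp(\pi_k)$ determines $\pi_k$, because $Y_k=\mathrm{Proj}\bigoplus_{m\geq 0}H^0(Y,L^m)$ for any line bundle $L$ with class in $\Amp(\pi_k)$. So $K$ is finite. Q.E.D.
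\gap

It remains to show that no chamber is missed. This is the only place where flops enter.
\gap

{\bf Theorem} ([BCHM, Corollary 1.4.1], [Na 2, Corollary 31]). {\em Let $Y_k\to Z$ be the contraction of an extremal ray over $X$. If its exceptional locus has codimension at least $2$, then its flop exists and is again a crepant projective resolution of $X$.}
\gap

{\bf Lemma 7}. {\em $\overline{\Mov(\pi)}=\bigcup_k\overline{\Amp(\pi_k)}$.}
\gap

{\em Proof}. The right side $N$ is a finite union of closed chambers. It lies in the convex cone $\overline{\Mov(\pi)}$, since $Y_k$ and $Y$ are isomorphic in codimension one. Suppose that the inclusion is strict. Join a point of $\Amp(\pi)$ to an interior point of $\overline{\Mov(\pi)}\setminus N$ by a general segment. The segment leaves $N$ through the relative interior of a codimension one face $\Phi$ of some $\overline{\Amp(\pi_k)}$.

Let $\mu:Y_k\to Z$ contract the extremal ray orthogonal to $\Phi$. The segment continues beyond $\Phi$ inside $\overline{\Mov(\pi)}$, so some movable line bundle is negative on this ray. Its base locus contains $\mathrm{Exc}(\mu)$, which therefore has codimension at least $2$. The flop of $\mu$ is a different crepant resolution, and its nef cone also contains $\Phi$, the nef cone of $Z$. By Corollary 6 it is the closed chamber on the other side of $\Phi$. So the segment does not leave $N$ at $\Phi$, a contradiction. Q.E.D.
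\gap

{\bf Lemma 8}. {\em $H^2(Y,\R)=\bigcup_{w\in W}w(\overline{\Mov(\pi)})$.}
\gap

{\em Proof}. Consider the rational classes $\alpha$ whose restrictions $\alpha_j\in H^2(F_j,\R)$ lie on no root hyperplane. Ample classes have this property, so such $\alpha$ are dense. As the right side is closed, it is enough to show that it contains each such $\alpha$.

There is a unique element $w_j$ of the Weyl group of $F_j$ for which $w_j(\alpha_j)$ is positive on all components of $F_j$. The monodromy fixes $\alpha_j$ and permutes the components, so by uniqueness it commutes with $w_j$. By (D), $w:=(w_j)$ belongs to $W$, and $w(\alpha)$ is positive on every curve in $\tilde U$. Hence a positive multiple of $w(\alpha)$ is the class of a line bundle $L$ which is $\pi$-ample over $U$. Since $X$ is affine, a power of $L$ has no base point on $\tilde U$. This power is movable. Q.E.D.
\gap

{\em Proof of Main Theorem}. Part (i) is Corollary 4. Part (ii) follows from Corollary 6 and Lemmas 7 and 8. The cones $w(\Amp(\pi_k))$ are chambers by Corollary 6, and their closures cover $H^2(Y,\R)$ by (ii). This proves (iii). Q.E.D.
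\vspace{0.2cm}

\begin{center}
{\bf \S 3. {\bf Q}-factorial terminalizations}
\end{center}

Remark 10 of [Na 1] extends the theorem to a {\bf Q}-factorial terminalization $\pi:Y\to X$. Mori's estimate is not available on a singular variety. However, Lemma 2 still applies if we take for $G$ an exceptional divisor of a blow-up. Nothing in this section is needed for \S 2.

The basic properties take the following form ([Na 3, Theorem 5.5], [Na 5, (4.2)], [Lo, Section 2]). Statements (A), (C) and (D) remain true, except that $f$ is analytically locally trivial instead of smooth, and $\omega_t$ is defined on $(\cY_t)_{reg}$. In (B), the bundle $f$ is topologically trivial, and $t\in H^2(\cY_t,\C)$ restricts to $[\omega_t]$ on $(\cY_t)_{reg}$. A power of any line bundle on $Y$ extends to a $\C^*$-linearized line bundle on $\cY$: it extends formally because $H^1(Y,\mathcal O_Y)=H^2(Y,\mathcal O_Y)=0$, and is algebraized by the $\C^*$-action ([Na 2, Lemma 22 and Appendix]). Finally, every crepant projective birational morphism from a normal variety to $X$ is semismall ([BGMM, Proposition 3.5]).

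Lemma 1 also remains true. Only the equality $(t,C)=0$ needs a new argument. Let $\nu$ be a projective resolution of $\cY_t$ which is an isomorphism over the regular locus, and let $\tilde\omega$ be the holomorphic extension of $\omega_t$ to this resolution. The class $[\tilde\omega]-\nu^*t$ is a linear combination of exceptional divisors, and has degree zero on all curves contracted by $\nu$. So it vanishes, by the negativity lemma [K-M, Lemma 3.39]. Evaluating it on a curve which maps onto $C$ gives $(t,C)=0$.
\gap

{\bf Lemma 9}. {\em Let $\cZ\to\cX'$ be a crepant projective birational morphism with $\cZ$ normal, and let $\cZ_0$ be the fibre over $0\in B$. Then $\dim(Y\times_X\cZ_0)\le 2n$.}
\gap

{\em Proof}. Choose a complete flag of subspaces $B=B^0\supset B^1\supset\dots\supset B^b=0$. Let $S^i\subset\cX'$ and $Z^i\subset\cZ$ be the preimages of $B^i$. The normal variety $S^i$ has canonical singularities and trivial canonical divisor, because the same is true of $f^{-1}(B^i)$, which is proper and birational over it.

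We show by induction that $Z^i$ is normal, and is birational and crepant over $S^i$. Assume this for some $i<b$. The pair $(S^i,S^{i+1})$ is plt by inversion of adjunction [K-M, Theorem 5.50]. So its crepant pull-back $(Z^i,Z^{i+1})$ is plt, and no component of $Z^{i+1}$ is exceptional over $S^i$. Thus $Z^{i+1}$ is the proper transform of $S^{i+1}$. It is normal by [K-M, Proposition 5.51], and crepant over $S^{i+1}$ by adjunction.

Taking $i=b$, we see that $\cZ_0\to X$ is semismall. Stratify $X$ so that the fibre dimensions of $Y$ and $\cZ_0$ are constant along strata. Over a stratum of dimension $s$ both are at most $(2n-s)/2$, and the lemma follows. Q.E.D.
\gap

For a line bundle $L$ on $\cY$, let $\mathrm{SB}(L)$ be its stable base locus, the common zero set of the sections of all positive powers of $L$. Since $\cX'$ is affine, $\mathrm{SB}(L)\subset\cE$.
\gap

{\bf Proposition 10}. {\em For any $\C^*$-linearized line bundle $L$ on $\cY$, the set $f(\mathrm{SB}(L))$ is a finite, possibly empty, union of rational hyperplanes.}
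\gap

{\em Proof}. Choose $E\in|L|$, and apply [BCHM, Theorem 1.2] to the klt pair $(\cY,\epsilon E)$ over $\cX'$. It shows that $\bigoplus_{m\ge0}H^0(\cY,L^m)$ is finitely generated, that its Proj is a normal variety $\cZ$, and that the birational map $\cY\dashrightarrow\cZ$ extracts no divisor. In particular $\cZ\to\cX'$ is crepant.

Replace $L$ by a power so that the ring is generated in degree one. The blow-up of $\cY$ along the base ideal of $L$ is then a closed subvariety of $\cY\times_{\cX'}\cZ$. Its exceptional Cartier divisor maps onto $\mathrm{SB}(L)$. Let $G$ be an irreducible component of this divisor. It is $\C^*$-stable and has dimension $2n+b-1$. Its fibre over $0$ has dimension at most $2n$ by Lemma 9. By Lemma 1 its image in $B$ lies in a countable union of rational hyperplanes, hence in one of them. By Lemma 2 the image is that hyperplane. Q.E.D.
\gap

{\bf Corollary 11}. {\em Main Theorem holds with {\bf Q}-factorial terminalizations in place of crepant projective resolutions.}
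\gap

{\em Proof}. Let $A$ be a linearized $\Pi$-ample line bundle. Then $A^{-1}$ is negative on every curve, so $\mathrm{SB}(A^{-1})=\cE$. Proposition 10 gives (i).

Next we prove Corollary 5. Let $\Delta$ be the chamber containing $\Amp(\pi)$, and let $L$ be a linearized line bundle on $\cY$ with class in $\Delta$. Suppose that $\mathrm{SB}(L)\ne\emptyset$. By Proposition 10, $f(\mathrm{SB}(L))$ contains some $(H_i)_{\C}$. Choose $t\in(H_i)_{\C}$ lying on no other rational hyperplane. By Lemma 1, every curve $C\subset\cY_t$ has $C^{\perp}=(H_i)_{\C}$. The classes of $L$ and $A$ lie on the same side of $H_i$, so $[L]-c[A]\in H_i$ for some rational $c>0$. Hence $L$ is ample on every fibre of $\Pi_t$, and so is $\Pi$-ample over a neighbourhood of $\cX'_t$. Then $\mathrm{SB}(L)$ misses $\cY_t$, a contradiction. Thus all rational classes in $\Delta$ are $\pi$-nef. Since $\Delta$ is open, $\Delta=\Amp(\pi)$.

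The varieties $\cY_t$ and $\cX'_t$ have rational singularities, so the pull-back $H^2(\cX'_t,\C)\to H^2(\cY_t,\C)=B$ is injective. If $\cY_t$ contains a curve, the image misses the class of $A$. Therefore $t\in\cD$ exactly when $\dim H^2(\cX_{q(t)},\C)<b$. So $\cD$ is again $W$-stable and independent of the terminalization. The rest of the proof of Corollary 6, and the proofs of Lemmas 7 and 8, now apply unchanged, since a flop of a {\bf Q}-factorial terminalization is again one. Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[A-V] Amerik, E., Verbitsky, M.: Rational curves on hyperk\"ahler manifolds, Int. Math. Res. Not. (2015), 13009-13045

[BCHM] Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405-468

[BGMM] Bertini, V., Grossi, A., Mauri, M., Mazzon, E.: Terminalizations of quotients of compact hyperk\"ahler manifolds by induced symplectic automorphisms, \'Epijournal G\'eom. Alg\'ebrique {\bf 9} (2025), Article 14

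[BMO] Braverman, A., Maulik, D., Okounkov, A.: Quantum cohomology of the Springer resolution, Adv. Math. {\bf 227} (2011), 421-458

[BPW] Braden, T., Proudfoot, N., Webster, B.: Quantizations of conical symplectic resolutions I: local and global structure, Ast\'erisque {\bf 384} (2016), 1-73

[G-K] Ginzburg, V., Kaledin, D.: Poisson deformations of symplectic quotient singularities, Adv. Math. {\bf 186} (2004), 1-57

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Kaw] Kawamata, Y.: On the length of an extremal rational curve, Invent. Math. {\bf 105} (1991), 609-611

[Ko] Koll\'ar, J.: Rational curves on algebraic varieties, Springer, 1996

[K-M] Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties, Cambridge University Press, 1998

[Lo] Losev, I.: Deformations of symplectic singularities and orbit method for semisimple Lie algebras, Selecta Math. {\bf 28} (2022); arXiv:1605.00592

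[Ma] San Miguel Malaney, A.: Partial resolutions of affine symplectic singularities, arXiv:2311.13593

[Na 1] Namikawa, Y.: Poisson deformations and birational geometry, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 339-359; numbering as in arXiv:1305.1698

[Na 2] Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 259-314; corrections and addendum, arXiv:2601.01131

[Na 3] Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), 51-85

[Na 4] Namikawa, Y.: Poisson deformations of affine symplectic varieties, II, Kyoto J. Math. {\bf 50} (2010), 727-752

[Na 5] Namikawa, Y.: Birational geometry for nilpotent orbits, in Handbook of Moduli, vol. III, Adv. Lect. Math. {\bf 26} (2013), 1-38

[Ra] Ran, Z.: Hodge theory and deformations of maps, Compositio Math. {\bf 97} (1995), 309-328

[W-W] Wierzba, J., Wi\'sniewski, J.: Small contractions of symplectic 4-folds, Duke Math. J. {\bf 120} (2003), 65-95

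\end{document}
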